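\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[paper=a4paper, left=1.2in, right=1.2in, top=1.2in, bottom=1.5in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Comparison of moments of Rademacher chaoses in a given dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\frac1p+\frac1q\le 1$ and all $d$ and $n$, we determine up to a factor depending only on $p$ and $q$ the best constant comparing the $p$-th and $q$-th moments of a Rademacher chaos of degree $d$ in $n$ variables. Krawtchouk polynomials are extremal up to such a factor precisely for these exponents. For the remaining exponents we give bounds which are exact when $n=2d$.
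\end{abstract}

\maketitle

{\footnotesize
\noindent {\em 2020 Mathematics Subject Classification.} Primary 60E15; Secondary 42C10.

\noindent {\em Key words.} Rademacher chaos, moment comparison, Krawtchouk polynomials, complex noise operator, Hamming cube
}

\section*{Introduction}

Equip $\{-1,1\}^n$ with the uniform probability measure, write $\|f\|_p=(\E|f|^p)^{1/p}$, and let $w_S(x)=\prod_{j\in S}x_j$ for $S\subseteq\{1,\dots,n\}$. By a Rademacher chaos of degree $d$ we mean a complex linear combination of the $w_S$ with $|S|=d$. For $1\le p<q<\infty$, let $C_{p,q}(n,d)$ be the least constant such that
\[
\|h\|_q\le C_{p,q}(n,d)\,\|h\|_p
\]
for every such chaos $h$ in $n$ variables. Multiplication by $x_1\cdots x_n$ exchanges the degrees $d$ and $n-d$ and preserves all moments. So, unless stated otherwise, we assume $1\le d\le n/2$, and we put $\alpha=d/n$. The exponent conjugate to $r$ is denoted by $r'$.

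Using real and complex hypercontractivity \cite{Bon,Bec,Wei}, Ivanisvili and Tkocz \cite[Theorem 2]{IT} proved that
\begin{equation}\label{eq:IT}
C_{p,q}(n,d)\le
\begin{cases}
e^{(1/p-1/q)d}, & q\le 2,\\
(q-1)^{\frac{q-p}{p(q-2)}\frac d2}, & q>2,\ \frac1p+\frac1q>1,\\
(q-1)^{d/2}, & p\le 2<q,\ \frac1p+\frac1q\le 1,\\
\big(\frac{q-1}{p-1}\big)^{d/2}, & 2<p.
\end{cases}
\end{equation}
In the last two cases the base of the exponential cannot be lowered when $n$ is unrestricted, by Larsson-Cohn's asymptotics for Hermite polynomials \cite{LC}. The first two cases are left open in \cite{IT}, which also records the conjecture $C_{1,2}(n,d)\le 2^{d/2}$ (for $d=1$ this is Szarek's theorem \cite{Sz}). For polynomials that are not homogeneous, see \cite{EI,IX}.

The bounds \eqref{eq:IT} do not involve $n$. The dependence on $n$ has been studied for $p=2$. For $r\ge1$ and $b\in\C$ put
\[
N_r(b)=\left(\frac{|1+b|^r+|1-b|^r}{2}\right)^{1/r},
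\qquad\text{and for $r>1$,}\qquad
\phi_r(\alpha)=\min_{0<b\le 1}\big(\log N_r(b)-\alpha\log b\big).
\]
In this notation, Kirshner and Samorodnitsky \cite{KS} proved that
\begin{equation}\label{eq:KS}
\|h\|_q\le e^{n(\phi_q(\alpha)-\phi_2(\alpha))}\,\|h\|_2,\qquad q>2,
\end{equation}
and that the Krawtchouk polynomial $K=K_{n,d}=\sum_{|S|=d}w_S$ attains this bound up to a factor polynomial in $n$. For $q=4$, Aaronson \cite{Aar} showed that $K$ is an exact extremiser.

This note treats all pairs $p<q$. Our starting point is that the second moment in \eqref{eq:KS} can be replaced by the $q'$-th moment at no cost.

\begin{theorem}\label{thm:base}
Let $q>2$. Every Rademacher chaos $h$ of degree $d$ in $n$ variables satisfies
\[
\|h\|_q\le e^{n(\phi_q(\alpha)-\phi_2(\alpha))}\,\|h\|_{q'}.
\]
\end{theorem}

Our main results are a refinement of all four cases of \eqref{eq:IT} and a proof of its sharpness in the last two. Let
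\[
\cE(\alpha)=\tfrac14\big[(1+y)\log(1+y)+(1-y)\log(1-y)\big],\qquad y=2\sqrt{\alpha(1-\alpha)}.
\]

\begin{theorem}\label{thm:main}
Let $1\le p<q<\infty$. Then $C_{p,q}(n,d)\le B_{p,q}(n,d)$, where
\[
\frac1n\log B_{p,q}(n,d)=
\begin{cases}
\big(\frac1p-\frac1q\big)\cE(\alpha), & q\le 2,\\[2pt]
\phi_q(\alpha)-\phi_2(\alpha)+\big(\frac1p+\frac1q-1\big)\cE(\alpha), & q>2,\ \frac1p+\frac1q>1,\\[2pt]
\phi_q(\alpha)-\phi_2(\alpha), & p\le 2<q,\ \frac1p+\frac1q\le 1,\\[2pt]
\phi_q(\alpha)-\phi_p(\alpha), & 2<p.
\end{cases}
\]
\end{theorem}

We write $X\asymp Y$ if $X/Y$ lies between two positive constants depending only on $p$ and $q$.

\begin{theorem}\label{thm:sharp}
Let $1\le p<q<\infty$.
\begin{enumerate}[(i)]
\item If $\frac1p+\frac1q\le1$, then for all $1\le d\le n/2$,
\[
C_{p,q}(n,d)\asymp\frac{\|K_{n,d}\|_q}{\|K_{n,d}\|_p}\asymp
\begin{cases}
B_{p,q}(n,d), & p\ne2,\\
d^{-1/4}B_{p,q}(n,d), & p=2.
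\end{cases}
\]
\item If $\frac1p+\frac1q\ge1$, then $C_{p,q}(2d,d)=B_{p,q}(2d,d)=2^{(1/p-1/q)d}$. If $\frac1p+\frac1q>1$, this exceeds $\|K_{2d,d}\|_q/\|K_{2d,d}\|_p$ by a factor growing exponentially in $d$.
\end{enumerate}
\end{theorem}

\begin{remark}
In each of the four cases, $B_{p,q}(n,d)$ is strictly smaller than the bound \eqref{eq:IT}, and it is exponentially smaller when $d$ is proportional to $n$ (see Remark \ref{rem:compare}). For instance, if $p=4/3$, $q=4$ and $n=2d$, then $3^{d/2}$ is replaced by the exact value $2^{d/2}$.
\end{remark}

\begin{remark}
For $p=2$, Theorem \ref{thm:sharp} improves \eqref{eq:KS} by a factor of order $d^{-1/4}$ and closes the polynomial gap in \cite{KS}. It also gives $\sup_n C_{2,q}(n,d)\asymp d^{-1/4}(q-1)^{d/2}$ for every $q>2$, which is the order attained by Hermite polynomials \cite{LC}.
\end{remark}

\begin{remark}
We do not determine $C_{p,q}(n,d)$ when $\frac1p+\frac1q>1$ and $n\ne 2d$. In particular, we do not prove the conjecture $C_{1,2}(n,d)\le2^{d/2}$ in general. Since $\cE\le\frac12\log2$, Theorem \ref{thm:main} gives $C_{1,2}(n,d)\le 2^{n/4}$ in every degree, which confirms the conjecture for $n\le 2d$. (This special case needs only the Hausdorff--Young inequality and may well be known.) Any extension to $n\le(2+\delta)d$ with $\delta>0$ would already imply the full conjecture. Indeed, multiplying a chaos by $m$ factors $x_j+x_k$ in new variables adds $m$ to $d$, adds $2m$ to $n$, and multiplies $\|h\|_2/\|h\|_1$ by exactly $2^{m/2}$.
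\end{remark}

\section*{Two-point norms and proof of Theorem \ref{thm:base}}

For $z\in\C$, let $T_z$ be the linear operator with $T_zw_S=z^{|S|}w_S$. The symbol $\|T_z\|_{p\to q}$ always denotes its norm from $L_p$ to $L_q$ on the two-point space $\{-1,1\}$, with complex scalars. By duality, $\|T_z\|_{p\to q}=\|T_z\|_{q'\to p'}$. Beckner's tensorisation lemma \cite[Lemma 2]{Bec}, a consequence of Minkowski's inequality, gives for $1\le p\le q$
\begin{equation}\label{eq:tensor}
\|T_zf\|_q\le\|T_z\|_{p\to q}^n\,\|f\|_p\qquad\text{for all }f\colon\{-1,1\}^n\to\C.
\end{equation}
Since $T_z$ multiplies a chaos of degree $d$ by $z^d$,
\begin{equation}\label{eq:scheme}
C_{p,q}(n,d)\le|z|^{-d}\,\|T_z\|_{p\to q}^n,\qquad z\ne0.
\end{equation}
This is the scheme of \cite{IT}, where $z$ is chosen so that $T_z$ is a contraction. We take $|z|$ larger, so we need the norm of $T_z$ outside the hypercontractive range.

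Let $H(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$. We shall use twice that
\begin{equation}\label{eq:k}
\frac{d\log\tanh u}{d\log u}=k(u):=\frac{2u}{\sinh 2u}
\end{equation}
is strictly decreasing on $(0,\infty)$. For $p=2$, the concavity in the next lemma is proved in \cite{KS}.

\begin{lemma}\label{lm:phi}
Let $r>1$. The minimum defining $\phi_r(\alpha)$ is attained at a unique point $b_r(\alpha)$. The map $b_r$ is an increasing bijection of $(0,\frac12]$ onto $(0,1]$, and $\phi_r'=-\log b_r$. Moreover,
\begin{enumerate}[(a)]
\item $\phi_r+\phi_{r'}=H$, $\ \phi_r(\frac12)=(1-\frac1r)\log2$, and $b_2(\alpha)^2=\frac{\alpha}{1-\alpha}$;
\item $b_r(\alpha)^2\ge\frac{\alpha}{r-1}$ if $r\ge2$;
\item for $1<p<q$, the ratio $b_q/b_p$ increases strictly from $\sqrt{(p-1)/(q-1)}$ to $1$ on $(0,\frac12]$, so $\phi_q-\phi_p$ is strictly concave.
\end{enumerate}
\end{lemma}

\begin{proof}
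For $0<b<1$ write $b=\tanh u$ and put $v=(r-1)u$. Then $N_r(b)^r=\cosh(ru)/\cosh^ru$, so
\[
\frac{d\log N_r(b)}{d\log b}=\frac{\sinh u\sinh v}{\cosh(u+v)}=\frac{\omega}{1+\omega},\qquad\omega=\tanh u\tanh v.
\]
This increases from $0$ to $\frac12$ as $b$ goes from $0$ to $1$. Hence $b_r(\frac12)=1$, and for $\alpha<\frac12$ the point $b_r(\alpha)$ is determined by $\omega=\frac{\alpha}{1-\alpha}$. The first assertions follow, as do the formulas for $\phi_r(\frac12)$ and $b_2$.

Passing from $r$ to $r'$ exchanges $u$ and $v$, so $b_rb_{r'}=\frac{\alpha}{1-\alpha}$. Thus $\phi_r'+\phi_{r'}'=H'$, and (a) follows by integrating from $\frac12$. For $r\ge2$, concavity of $\tanh$ gives $\alpha\le\omega\le(r-1)b_r^2$, which is (b).

By \eqref{eq:k},
\[
\frac{d\log\omega}{d\log b_r}=1+\frac{k(v)}{k(u)}.
\]
When $\omega$ is fixed and $r$ increases, $u$ decreases and $v$ increases, so the right-hand side decreases. Therefore $b_q/b_p$ is strictly increasing. Finally, $b_r^2\sim\alpha/(r-1)$ as $\alpha\to0$. This proves (c).
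\end{proof}

\begin{lemma}\label{lm:real}
Let $1<p<q$ and $t=b_q(\alpha)/b_p(\alpha)$. Then $\|T_t\|_{p\to q}\le t^{\alpha}e^{\phi_q(\alpha)-\phi_p(\alpha)}$.
\end{lemma}

\begin{proof}
Since $0<t\le1$, we have $|T_tf|\le T_t|f|$. So it suffices to consider $f(x)=1+bx$ with $0<b\le1$. Choose $\beta\in(0,\frac12]$ with $b_q(\beta)=tb$. Then
\[
\log N_q(tb)=\phi_q(\beta)+\beta\log(tb),\qquad\log N_p(b)\ge\phi_p(\beta)+\beta\log b.
\]
Hence $\log(\|T_tf\|_q/\|f\|_p)\le\phi_q(\beta)-\phi_p(\beta)+\beta\log t$. By Lemma \ref{lm:phi}, the right-hand side is concave in $\beta$ and its derivative vanishes at $\beta=\alpha$.
\end{proof}

For complex $z$, a change of density reduces the norm to singular values of $2\times2$ matrices. Fix $q>2$ and put $\gamma=\frac{q}{q-2}>1$. For $s,s'\in\R$, let $\sigma_z(s,s')$ be the larger root of the quadratic polynomial
\begin{equation}\label{eq:quad}
X^2-\big[(1+|z|^2)\cosh s\cosh s'+2\re z\,\sinh s\sinh s'\big]X+|z|^2.
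\end{equation}

\begin{lemma}\label{lm:weights}
The roots of \eqref{eq:quad} are nonnegative, and
\[
\|T_z\|_{q'\to q}^2=\sup_{s,s'\in\R}\frac{\sigma_z(s,s')}{(\cosh\gamma s\,\cosh\gamma s')^{1/\gamma}},
\qquad
\sigma_z(s,0)\le\|T_z\|_{2\to q}^2\,(\cosh\gamma s)^{1/\gamma}.
\]
\end{lemma}

\begin{proof}
Let $D_s$ be multiplication by $e^{sx/2}$ on $\{-1,1\}$. The matrix of $D_{s'}T_zD_s$ has entries $\frac12(1+zxy)e^{(s'x+sy)/2}$, for $x,y=\pm1$. Its determinant is $z$, and the sum of the squared moduli of its entries is the bracket in \eqref{eq:quad}. So the roots of \eqref{eq:quad} are its squared singular values, and $\sigma_z(s,s')=\|D_{s'}T_zD_s\|_{2\to2}^2$.

Since $\frac1{q'}=\frac12+\frac1{2\gamma}$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|D_sf_0\|_{q'}\le(\cosh\gamma s)^{1/(2\gamma)}\,\|f_0\|_2.
\end{equation}
Every $f$ without zeros can be written as $D_sf_0$ with equality in \eqref{eq:holder}: choose $s$ so that $e^{sx/2}$ is proportional to $|f(x)|^{1-q'/2}$. Applying this to both functions in
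\[
\|T_z\|_{q'\to q}=\sup_{f,g}\frac{|\E\,g\,T_zf|}{\|f\|_{q'}\|g\|_{q'}}
\]
gives the formula. The second assertion follows from \eqref{eq:holder} and $\|T_z\|_{q'\to2}=\|T_z\|_{2\to q}$.
\end{proof}

The next identity is the key step. For $t^2\le\frac1{q-1}$ its right-hand side equals $1$, and it reduces to Beckner's two-point inequality \cite{Bec}.

\begin{lemma}\label{lm:imag}
For $q>2$ and every real $t$, we have $\|T_{it}\|_{q'\to q}=\|T_t\|_{2\to q}$.
\end{lemma}

\begin{proof}
As $T_i$ is an isometry of $L_2$, we have $\|T_{it}\|_{q'\to q}\ge\|T_{it}\|_{2\to q}=\|T_t\|_{2\to q}$.

For the converse, given $s$ and $s'$, define $S\ge0$ by $\cosh S=\cosh s\cosh s'$. By \eqref{eq:quad}, $\sigma_{it}(s,s')=\sigma_t(S,0)$. In view of Lemma \ref{lm:weights}, it remains to show that
\begin{equation}\label{eq:subadd}
\cosh\gamma S\le\cosh\gamma s\,\cosh\gamma s'.
\end{equation}
Define $\Lambda$ on $[0,\infty)$ by $\Lambda(\log\cosh u)=\log\cosh\gamma u$. Its derivative at $\log\cosh u$ is $\gamma\tanh(\gamma u)/\tanh u$. By \eqref{eq:k} this is decreasing in $u$, because $k(\gamma u)<k(u)$. So $\Lambda$ is concave with $\Lambda(0)=0$, hence subadditive. This is \eqref{eq:subadd}.
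\end{proof}

To prove Theorem \ref{thm:base}, take $t=b_q(\alpha)/b_2(\alpha)$. By \eqref{eq:scheme} with $z=it$, followed by Lemmas \ref{lm:imag} and \ref{lm:real},
\[
C_{q',q}(n,d)\le t^{-d}\,\|T_t\|_{2\to q}^n\le e^{n(\phi_q(\alpha)-\phi_2(\alpha))}.
\]
\hfill$\square$

\section*{Interpolation and proof of Theorem \ref{thm:main}}

As in \cite{IT}, we pass to low moments by convexity. Fix a nonzero chaos $h$ of degree $d$. The function $\psi(s)=\log\|h\|_{1/s}$ is smooth and convex on $(0,\infty)$.

\smallskip
\paragraph{\emph{Case 1.}} $q\le2$. Let $b=b_2(\alpha)$. For $r>2$, Theorem \ref{thm:base} and the definition of $\phi_r$ give
\[
\psi(1/r)-\psi(1/r')\le n\big(\phi_r(\alpha)-\phi_2(\alpha)\big)\le n\log\frac{N_r(b)}{N_2(b)}.
\]
Divide by $\frac1{r'}-\frac1r=\frac{r-2}{r}$ and let $r\downarrow2$. Since $(1\pm b)^2=(1+b^2)(1\pm y)$ with $y=2\sqrt{\alpha(1-\alpha)}$, we obtain
\[
-\psi'(1/2)\le2n\,\frac{\partial}{\partial r}\log N_r(b)\Big|_{r=2}=n\,\cE(\alpha).
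\]
By convexity, $-\psi'\le n\cE(\alpha)$ on $[\frac12,\infty)$. Integrate over $[\frac1q,\frac1p]$.

\smallskip
\paragraph{\emph{Case 2.}} $q>2$ and $\frac1p+\frac1q>1$. Here $p<q'<2$. Bound $\|h\|_q/\|h\|_{q'}$ by Theorem \ref{thm:base} and $\|h\|_{q'}/\|h\|_p$ by Case 1.

\smallskip
\paragraph{\emph{Case 3.}} $p\le2<q$ and $\frac1p+\frac1q\le1$. Here $\|h\|_{q'}\le\|h\|_p$, so Theorem \ref{thm:base} applies.

\smallskip
\paragraph{\emph{Case 4.}} $2<p$. Use \eqref{eq:scheme} with $z=b_q(\alpha)/b_p(\alpha)$ and Lemma \ref{lm:real}.
\hfill$\square$

\begin{remark}\label{rem:compare}
We compare Theorem \ref{thm:main} with \eqref{eq:IT}. Since $0\le\phi_r\le H$, we have $\phi_r(0+)=0$, so Lemma \ref{lm:phi}(c) gives
\[
\phi_q(\alpha)-\phi_p(\alpha)<\frac\alpha2\log\frac{q-1}{p-1},\qquad 1<p<q.
\]
Also,
\[
\cE(\alpha)=\frac12\sum_{j\ge1}\frac{1}{2j}\,\frac{y^{2j}}{2j-1}<\frac12\sum_{j\ge1}\frac{1}{4^j}\binom{2j}{j}\frac{y^{2j}}{2j-1}=\alpha.
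\]
(This is the two-point logarithmic Sobolev inequality; the function $2\cE$ appears in its nonlinear form, see \cite{PS}.) In both inequalities the ratio of the two sides tends to $1$ as $\alpha\to0$.

Thus in Cases 1, 3 and 4, the constant $B_{p,q}(n,d)$ is smaller than the bound \eqref{eq:IT} and tends to it as $n\to\infty$ with $d$ fixed. In Case 2 it is smaller than its limit $(q-1)^{d/2}e^{(1/p+1/q-1)d}$. This limit, which also results from composing the first and third cases of \eqref{eq:IT}, is below the second case of \eqref{eq:IT}, because $\log(q-1)>2(1-\frac2q)$.
\end{remark}

\section*{Krawtchouk polynomials and proof of Theorem \ref{thm:sharp}}

Below, $A$ and $c$ denote positive constants that depend only on the exponents and may change from line to line. The standard bounds
$\frac{1}{\sqrt{8n\alpha(1-\alpha)}}\le\binom nd e^{-nH(\alpha)}\le\frac{1}{\sqrt{2\pi n\alpha(1-\alpha)}}$
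from \cite[Chapter 10, Lemma 7]{MS} give
\begin{equation}\label{eq:stirling}
\frac{e^{nH(\alpha)}}{\sqrt{8d}}\le\binom nd=\|K\|_2^2\le\frac{e^{nH(\alpha)}}{\sqrt{\pi d}}.
\end{equation}
The exponential growth rate of the other moments of $K$ is known \cite{Pol,KS}. We need the power of $d$ as well, uniformly in $n$.

\begin{lemma}\label{lm:kraw}
Let $1\le r<\infty$, $r\ne2$, and $r_*=\max\{r,2\}$. Then
\[
\frac1{\sqrt{8d}}\,e^{n\phi_{r_*}(\alpha)}\le\|K\|_r\le\frac{A}{\sqrt d}\,e^{n\phi_{r_*}(\alpha)}.
\]
\end{lemma}

\begin{proof}
Let $g_a(x)=\prod_{j=1}^n(1+ax_j)$ for $a\in\C$, so that $\E Kg_a=\binom nda^d$. For $r>2$ take $a=b_{r'}(\alpha)$; then $|a|^{-d}\|g_a\|_{r'}=e^{n\phi_{r'}(\alpha)}$. For $r<2$ take $a=ib_2(\alpha)$; then $|a|^{-d}|g_a|$ is identically equal to $e^{n\phi_2(\alpha)}$. In both cases the lower bound follows from H\"older's inequality, \eqref{eq:stirling} and Lemma \ref{lm:phi}(a).

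For the upper bound, let $b=b_{r_*}(\alpha)$. Since $K$ is the coefficient of $a^d$ in $g_a$,
\begin{equation}\label{eq:cauchyK}
\|K\|_r\le b^{-d}\int_0^{2\pi}N_r(be^{i\theta})^n\,\frac{d\theta}{2\pi}.
\end{equation}
Put $\beta=\frac{2b}{1+b^2}\in[b,1]$ and $L(s)=\frac1r\log\frac{(1+s)^{r/2}+(1-s)^{r/2}}{2}$. Then
\[
\log N_r(be^{i\theta})=\log N_2(b)+L(\beta|\cos\theta|).
\]
On $(0,1)$ the function $L'(s)/s$ is continuous and has the sign of $r-2$, and its limits at the endpoints are nonzero (possibly infinite). So its modulus is bounded away from zero. Integrating over $[\beta|\cos\theta|,\beta]$ if $r>2$, and over $[0,\beta|\cos\theta|]$ if $r<2$, we get
\[
N_r(be^{i\theta})\le
\begin{cases}
N_r(b)\,e^{-cb^2\sin^2\theta}, & r>2,\\
N_2(b)\,e^{-cb^2\cos^2\theta}, & r<2.
\end{cases}
\]
Hence \eqref{eq:cauchyK} is at most $A(nb^2)^{-1/2}e^{n\phi_{r_*}(\alpha)}$. Finally, $nb^2\ge d/(r_*-1)$ by Lemma \ref{lm:phi}(b).
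\end{proof}

\paragraph{\emph{Case 1.}} $\frac1p+\frac1q\le1$ and $p\ne2$. Here $q>2$. Lemma \ref{lm:kraw} and Theorem \ref{thm:main} give
\[
c\,B_{p,q}(n,d)\le\frac{\|K\|_q}{\|K\|_p}\le C_{p,q}(n,d)\le B_{p,q}(n,d).
\]

\paragraph{\emph{Case 2.}} $p=2$. Lemma \ref{lm:kraw} and \eqref{eq:stirling} give $\|K\|_q/\|K\|_2\ge c\,d^{-1/4}B_{2,q}(n,d)$. For the matching upper bound we write the orthogonal projection $P_d$ onto chaoses of degree $d$ as a contour integral of $T_z$. Such integrals over the hypercontractive domain are used in \cite{EI}; our contour lies in a higher sublevel set of the norm. Let
\[
t=\frac{b_q(\alpha)}{b_2(\alpha)},\qquad m=\|T_t\|_{2\to q},\qquad\lambda=2^{1/2-1/q},\qquad
Z=\{z\in\C:\ \|T_z\|_{q'\to q}\le m^2\}.
\]

We first find three points of $Z$. Factoring $T_{\pm t^2}=T_{\pm t}T_t$ through $L_2$ shows that $\pm t^2\in Z$. Testing $T_t$ on the functions $1$ and $t+x$ gives $m\ge\max\{1,\lambda t\}$. Moreover, $\|T_\rho\|_{q\to q}\le\max\{1,\rho\}$ for $\rho\ge0$, because $T_\rho f(x)=\frac{1+\rho}2f(x)+\frac{1-\rho}2f(-x)$. So Lemma \ref{lm:imag} and $T_{i\lambda t^2}=T_{\lambda t}T_{it}$ show that $i\lambda t^2\in Z$.

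By Lemma \ref{lm:weights}, $z\in Z$ if and only if for all $s,s'$,
\[
\sigma_z(s,s')\le\Sigma:=m^4(\cosh\gamma s\,\cosh\gamma s')^{1/\gamma}.
\]
The roots of \eqref{eq:quad} are nonnegative with product $|z|^2$. So this inequality holds exactly when $|z|^2\le\Sigma^2$ and \eqref{eq:quad} is nonnegative at $X=\Sigma$. Both conditions are affine in the pair $(|z|^2,\re z)$. Consequently, $z\in Z$ whenever this pair is a convex combination of the corresponding pairs of points of $Z$.

Now consider the curve
\[
\Gamma=\{\zeta\in\C:\ |\zeta|^2=\lambda^2-(\lambda^2-1)|\re\zeta|\},
\]
which consists of two circular arcs and winds once around the origin. For $\zeta\in\Gamma$, put $\xi=|\re\zeta|$ and $\eta=\im\zeta$. Then $\eta^2=(1-\xi)(\lambda^2+\xi)$, so $\xi\le1$ and $|\eta|\le\lambda$. Moreover,
\[
(|\zeta|^2,\re\zeta)=\xi\,(1,\pm1)+(1-\xi)\,(\lambda^2,0).
\]
Therefore $t^2\Gamma\subseteq Z$. With $\kappa=\frac{\lambda^2-1}{\lambda^2+1}$, we have on $\Gamma$
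\[
|\zeta|^2=1+(\lambda^2-1)(1-\xi)\ge1+\kappa\eta^2,\qquad|d\zeta|\le|d\eta|/\kappa.
\]
Hence
\[
\int_\Gamma|\zeta|^{-d-1}|d\zeta|\le\frac2\kappa\int_{-\lambda}^{\lambda}(1+\kappa\eta^2)^{-d/2}\,d\eta\le\frac{A}{\sqrt d}.
\]
Cauchy's formula $P_d=\frac1{2\pi i}\int_{t^2\Gamma}z^{-d-1}T_z\,dz$, together with \eqref{eq:tensor} and Lemma \ref{lm:real}, now gives for every $g\colon\{-1,1\}^n\to\C$
\[
\|P_dg\|_q\le A\,d^{-1/2}\,t^{-2d}m^{2n}\,\|g\|_{q'}\le A\,d^{-1/2}B_{2,q}(n,d)^2\,\|g\|_{q'}.
\]
Since $\|P_dg\|_2^2=\E\,\bar g\,P_dg\le\|g\|_{q'}\|P_dg\|_q$, every chaos $h$ of degree $d$ satisfies
\[
|\E\,h\bar g|\le\|h\|_2\|P_dg\|_2\le A\,d^{-1/4}B_{2,q}(n,d)\,\|h\|_2\|g\|_{q'}.
\]
Taking the supremum over $g$ completes the proof of (i).

\smallskip
\paragraph{\emph{Case 3.}} $\frac1p+\frac1q\ge1$ and $n=2d$. From $\cE(\frac12)=\frac12\log2$ and Lemma \ref{lm:phi}(a) we get $B_{p,q}(2d,d)=2^{(1/p-1/q)d}$. This value is attained by the chaos $\prod_{j=1}^d(x_{2j-1}+x_{2j})$ mentioned in \cite{IT}, whose modulus is $2^d$ with probability $2^{-d}$ and $0$ otherwise. On the other hand, $p<2$, so Lemma \ref{lm:kraw} and \eqref{eq:stirling} give
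\[
\frac{\|K_{2d,d}\|_q}{\|K_{2d,d}\|_p}\le A\,d^{1/4}\,2^{(1-2/q_*)d},\qquad q_*=\max\{q,2\}.
\]
If $\frac1p+\frac1q>1$, then $1-\frac2{q_*}<\frac1p-\frac1q$, which proves (ii).
\hfill$\square$

\end{document}
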